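\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\newcommand{\zfc}{\mathsf{ZFC}}
\newcommand{\pfa}{\mathsf{PFA}}
\newcommand{\ca}{\mathsf{CA}}
\newcommand{\type}{\mathrm{type}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title[Hajnal--M\'at\'e graphs and ordered subgraphs]{Hajnal--M\'at\'e graphs, Cohen reals, and unavoidable ordered subgraphs}
\author{Claude}
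\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lambie-Hanson and Uhrik proved that a single Cohen real adds Hajnal--M\'at\'e graphs with no special cycles and no short odd cycles. We prove the optimal form of this theorem. We characterize the finite ordered graphs that must occur in every Hajnal--M\'at\'e graph, and show that, for every $s$, a Cohen real adds a special cycle--free Hajnal--M\'at\'e graph containing no other ordered graph with at most $s$ vertices. We also determine which infinite families of finite ordered graphs can always be omitted after adding a Cohen real. This gives a negative answer to a question of Lambie-Hanson and Uhrik about growth rates of chromatic numbers.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{Hajnal--M\'at\'e graph}, or \emph{HM graph}, is an uncountably chromatic graph on $\omega_1$ in which, for all $\alpha<\beta$, the vertex $\beta$ has finitely many neighbors below $\alpha$. Hajnal and M\'at\'e \cite{hm} showed that such graphs exist under $\diamondsuit^+$ but not under $\mathsf{MA}(\omega_1)$.

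Much of the later work asks what an HM graph can omit. By Erd\H{o}s and Hajnal \cite{eh}, the finite graphs occurring in every uncountably chromatic graph are exactly the bipartite ones. The vertices of an HM graph are ordered, however, and the order matters. From $\diamondsuit^+$, Komj\'ath \cite{k} built an HM graph without \emph{special cycles}, that is, cycles which are unions of two monotone paths. Komj\'ath and Shelah \cite{ks88} omitted short odd cycles. Answering a question of D.~Soukup, Lambie-Hanson and Uhrik \cite[Theorem 3.5]{lhu} proved that one Cohen real, added to any model, yields for each $s$ an HM graph with no special cycles and no odd cycles of length at most $2s+1$.

Here we find everything finite that can be omitted in this way. Definition \ref{layered} describes an explicit class of finite ordered graphs, which we call \emph{layered}. In $\zfc$, every HM graph contains every layered graph (Theorem \ref{unavoidable}). Our main result, Theorem \ref{main}, says that a Cohen real adds, for each $s$, a special cycle--free HM graph whose ordered subgraphs with at most $s$ vertices are exactly the layered ones. Odd cycles are not layered, so this contains the theorem of \cite{lhu}. It also excludes many ordered trees and non-special even cycles, and no set-theoretic hypothesis can exclude a further ordered graph with at most $s$ vertices.

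For infinite families the answer depends on the ground model. It is shown in \cite[Theorem 4.1]{lhu} that, if the ground model satisfies disjoint type guessing, then a Cohen real adds HM graphs in which the chromatic numbers of finite subgraphs grow arbitrarily slowly; see \cite{ks05,lh} for earlier graphs of this kind. Question 6.2 of \cite{lhu} asks whether the hypothesis can be dropped. We define countably many classes $\K_t$ of finite ordered graphs. For each $t$, a Cohen real adds an HM graph all of whose finite subgraphs lie in $\K_t$ (Theorem \ref{construction}). If the ground model satisfies a weak consequence of the Proper Forcing Axiom, then every HM graph in the extension contains all members of some $\K_t$ (Theorem \ref{basis}). Thus these classes are optimal, and the question has a negative answer.

The closest precedent for the last two theorems is the work of Komj\'ath and Shelah \cite{ks96}, and the $\K_t$ are ordered variants of their classes $\K^{n,e}$. They proved that, if $\lambda^{\aleph_0}=\lambda$, then every graph of size and chromatic number $\lambda^+$ contains all members of some $\K^{n,e}$. They also forced graphs with no other finite subgraphs, using a poset designed for the purpose. Their first result does not apply to $\omega_1$, and their second concerns neither HM graphs nor Cohen forcing. The idea of combining a Cohen real with a morass comes from Velleman's construction of a Suslin tree \cite{v2}.

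Section \ref{diagrams} introduces the classes $\K_t$, and Section \ref{cohen} gives the construction from a Cohen real. The main theorem is proved in Section \ref{ordered}. Section \ref{pfa} treats infinite families and growth rates, and Section \ref{questions} lists open questions.

\subsection*{Notation}
An \emph{ordered graph} is a graph with a linear order on its vertices. It \emph{contains} an ordered graph $F$ if some strictly increasing map from $F$ into it sends edges to edges; otherwise it \emph{omits} $F$. A \emph{path} is a walk without repeated vertices. A \emph{forest order} is a strict partial order in which the predecessors of each point form a finite chain.

We identify a set $x$ of ordinals, or a finite linear order, with its increasing enumeration $x(0),x(1),\dots$. For disjoint $n$-element sets $x,y$, the word $\type(x,y)\in{}^{2n}2$ is obtained by listing $x\cup y$ increasingly and writing $0$ for elements of $x$ and $1$ for elements of $y$. Such a word is a \emph{type of width $n$}. We call it \emph{admissible} if it ends in $01$.

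A graph on a set of ordinals in which every vertex has finitely many smaller neighbors is countably chromatic. So is a finite union of countably chromatic graphs. Consequently, \emph{an HM graph is uncountably chromatic on every club}. Indeed, each complementary interval of the club is countable, and a vertex in such an interval has finitely many neighbors below the interval.

\section{Diagrams and twins}\label{diagrams}

Throughout this section, $t$ is an admissible type of width $n$.

\begin{definition}
Let $A$ be a finite subset of a linear order and let $x\in[A]^n$. The \emph{root} of $(A,x)$ is $\{a\in A\mid a<x(0)\}$. The rest of $A$ splits into $n$ intervals with minima $x(0),\dots,x(n-1)$, called the \emph{blocks}. Pairs $(A,x)$ and $(B,y)$ are \emph{$t$-twins} if
\begin{enumerate}
\item they have the same root, and there is an order isomorphism $A\to B$ taking $x$ to $y$;
\item $x\cap y=\emptyset$ and $\type(x,y)=t$;
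\item for each $a\in A$ outside the root, the largest element of $x\cup y$ that is $\le a$ lies in $x$, and likewise for $B$ and $y$.
\end{enumerate}
\end{definition}

Thus $A\cup B$ consists of the root followed by the $2n$ blocks, one after another, in the order prescribed by $t$.

\begin{definition}
An \emph{$n$-diagram} is a finite linear order $P$, together with a graph whose vertices are some of the points of $P$ and, for each vertex $v$, a set $x_v\in[P]^n$ with maximum $v$.
\begin{enumerate}
\item The \emph{basic} diagram has $n$ points and one vertex.
\item An $n$-diagram $Q$ is an \emph{unfolding} of $P$ if there are a forest order $\prec$ on $Q$, contained in $<$, and a map $\pi:Q\to P$ such that
\begin{itemize}
\item $q\prec q'$ implies $\pi(q)<\pi(q')$;
\item for every vertex $v$ of $Q$, the set $x_v$ is a $\prec$-chain, $\pi(v)$ is a vertex, and $\pi[x_v]=x_{\pi(v)}$;
\item every edge of $Q$ is a $\prec$-chain and is mapped to an edge.
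\end{itemize}
\item The \emph{$t$-doubling} of $P$ at a vertex $v$ is the union of two isomorphic copies $\phi_0[P]$ and $\phi_1[P]$, placed so that $(\phi_0[P],\phi_0[x_v])$ and $(\phi_1[P],\phi_1[x_v])$ are $t$-twins, with one \emph{new edge} $\{\phi_0(v),\phi_1(v)\}$.
\end{enumerate}
A \emph{$t$-diagram} is one obtained from the basic diagram by finitely many unfoldings and $t$-doublings. We let $\K_t$ be the class of ordered graphs of $t$-diagrams.
\end{definition}

Doubling is the one-edge amalgamation of \cite{ks96}, and unfolding is a flexible version of the edgeless amalgamation used there. Removing the new edge from a doubling of $P$ leaves an unfolding of $P$, in which each of the two copies is a chain. Using unfoldings, we see that $\K_t$ is closed under taking subgraphs and under inserting isolated vertices. The relation $F\in\K_t$ is computably enumerable, and hence absolute.

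For a vertex $v$, we list $x_v$ from the top as $v=v^0>v^1>\dots>v^{n-1}$.

\begin{lemma}\label{special}
If $u<v$ are adjacent in a $t$-diagram, then $\type(x_u,x_v)=t$. If $t$ ends in $001$, then no member of $\K_t$ has a special cycle.
\end{lemma}

\begin{proof}
In an unfolding, $x_v$ and the sets $x_u$, for all smaller neighbors $u$ of $v$, lie in the chain $\{q\mid q\preceq v\}$, on which $\pi$ is increasing. The first assertion follows by induction on the construction of the diagram.

Suppose that $t$ ends in $001$, so that $v^1<u^1<u<v$ for every edge $u<v$. We claim that $u'<u^1$ whenever $u'<u$ are smaller neighbors of the same vertex. Unfoldings preserve this, by the preceding observation. If $u<v$ is the new edge of a doubling, then the copy containing $v$ misses $[u^1,v)$, so doublings preserve it too.

A decreasing path from $u$ stays above $u^1$, so it cannot meet a decreasing path from $u'$. Hence there are no special cycles.
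\end{proof}

The next three lemmas use a standard reflection argument; compare \cite[Lemma 8]{ks96} and \cite[Theorem 2.7]{lhu}. For $z\in H(\omega_2)$, a \emph{height for $z$} is an ordinal $M\cap\omega_1$, where $M$ is a countable elementary submodel of $H(\omega_2)$ containing $z$. The heights for $z$ include a club.

Let $\A$ be a set of $m$-sequences of nonempty finite subsets of $\omega_1$. A sequence of length $m$ is \emph{good} if it belongs to $\A$. A shorter sequence $\sigma$ is \emph{good} if there are good sequences $\sigma^\frown\langle B\rangle$ with $\min B$ arbitrarily large below $\omega_1$.

\begin{lemma}\label{good}
If $\langle B_i\mid i<m\rangle\in\A$, $B_0<\dots<B_{m-1}$, and every $\min B_i$ is a height for $\A$, then the empty sequence is good.
\end{lemma}

\begin{proof}
Otherwise, for some $i$, the sequence $\langle B_j\mid j\le i\rangle$ is good while $\sigma=\langle B_j\mid j<i\rangle$ is not. Let $M$ witness that $\min B_i$ is a height. Then $\sigma\in M$, so some ordinal in $M\cap\omega_1$ bounds $\min B$ for all good $\sigma^\frown\langle B\rangle$. This fails for $B=B_i$.
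\end{proof}

Call $X\subseteq[\omega_1]^n$ \emph{stationary} if it meets $[C]^n$ for every club $C$. A countable union of nonstationary sets is nonstationary.

\begin{lemma}\label{twins}
Let $X\subseteq[\omega_1]^n$ be stationary. For $x\in X$, let $x\subseteq A_x\in[\omega_1]^{<\omega}$ and $\eta_x<\max x$. Then there are $x,y\in X$ such that $(A_x,x)$ and $(A_y,y)$ are $t$-twins and $\max x>\eta_y$.
\end{lemma}

\begin{proof}
Choose $y\in X$ consisting of heights for $\langle A_x\mid x\in X\rangle$, with $y(j)$ witnessed by $M_j$. Let $\A$ consist of the sequences of blocks of those $(A_x,x)$ that have the same root and the same block sizes as $(A_y,y)$. Then $\A$ belongs to every $M_j$, and the empty sequence is good by Lemma \ref{good}.

For $i<n$, let $j(i)$ be the number of $1$'s preceding the $i$-th $0$ of $t$, counting from $i=0$. The function $j$ is nondecreasing, and $j(n-1)=n-1$ because $t$ is admissible. By elementarity, we can recursively choose $B_i\in M_{j(i)}$ above $A_y\cap y(j(i))$ so that $\langle B_0,\dots,B_i\rangle$ is good. We can also take $B_{n-1}$ above $\eta_y$. Any $x\in X$ witnessing $\langle B_i\mid i<n\rangle\in\A$ is as required.
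\end{proof}

Let $G$ be a graph on $\omega_1$ and let $X\subseteq[\omega_1]^n$. An \emph{embedding} of an $n$-diagram $P$ in $(G,X)$ is a strictly increasing $\phi:P\to\omega_1$ that sends edges to edges and satisfies $\phi[x_v]\in X$ for all vertices $v$. We say that $P$ is \emph{abundant} in $(G,X)$ if every club contains the range of an embedding.

\begin{lemma}\label{abundant}
If $P$ is abundant in $(G,X)$, then so is every unfolding of $P$.
\end{lemma}

\begin{proof}
Let $Q$ be an unfolding, witnessed by $\prec$ and $\pi$, and identify the points of $P$ with $0,\dots,m-1$. Fix a club $C$, and let $\A$ be the set of embeddings of $P$ with range in $C$, viewed as sequences of singletons. One of them consists of heights for $\A$, so the empty sequence is good.

By recursion along $(Q,<)$, choose for each $q$ a good sequence $\sigma_q$ of length $\pi(q)+1$ that extends $\sigma_{q'}$ for all $q'\prec q$, and whose last entry $\psi(q)$ exceeds $\psi(q')$ for all $q'<q$. If $\phi\in\A$ extends $\sigma_q$, then $\psi=\phi\circ\pi$ on $\{q'\mid q'\preceq q\}$. Every edge and every set $x_v$ lies in such a chain, so $\psi$ is an embedding of $Q$ with range in $C$.
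\end{proof}

\section{Hajnal--M\'at\'e graphs from a Cohen real and a morass}\label{cohen}

We use Velleman's theorem \cite{v1} that simplified $(\omega,1)$-morasses exist in $\zfc$, stated in the language of Todorcevic's construction schemes \cite{t}.

\begin{fact}\label{morass}
There are natural numbers $r_k<m_k$ and families $\F_k\subseteq[\omega_1]^{m_k}$, for $k<\omega$, such that
\begin{enumerate}
\item every finite subset of $\omega_1$ is contained in a member of some $\F_k$;
\item the intersection of two members of $\F_k$ is an initial segment of both;
\item every member of $\F_{k+1}$ has the form $E\cup E'$, where $E,E'\in\F_k$, $|E\cap E'|=r_k$, and $E\cap E'<E\setminus E'<E'\setminus E$.
\end{enumerate}
\end{fact}

By (3), for $k\le l$, each member of $\F_l$ is a union of members of $\F_k$ whose positions in it depend only on $k$ and $l$. By (1), every $\beta<\omega_1$ therefore lies in some $E\in\F_k$. Put
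\[
\cl_k(\beta)=E\cap(\beta+1),\qquad \hgt_k(\beta)=|E\cap\beta|,
\]
and write $\alpha\prec_k\beta$ if $\alpha\in E\cap\beta$. By (2), these do not depend on $E$, and $\prec_k$ is a forest order. The sets $\cl_k(\beta)$ increase with $k$ and have union $\beta+1$. For $k\le l$, members of $\F_l$ are closed under $\cl_k$, and the order isomorphism between two of them commutes with $\cl_k$. We refer to this as \emph{homogeneity}.

\begin{theorem}\label{construction}
Adding a Cohen real forces that, for every admissible type $t$, there is an HM graph all of whose finite ordered subgraphs belong to $\K_t$.
\end{theorem}

\begin{proof}
Fix $t$, of width $n$. The set $[\omega_1]^n$ is the union of the countably many sets $\{E[I]\mid E\in\F_k\}$, where $k<\omega$ and $I\in[m_k]^n$. Fix $k_0$ and $I$ such that $X=\{E[I]\mid E\in\F_{k_0}\}$ is stationary. Let $S=\{\max x\mid x\in X\}$. For $\beta\in S$, the only member of $X$ with maximum $\beta$ is $x_\beta=\cl_{k_0}(\beta)[I]$. For each countable limit ordinal $\beta$, fix also a cofinal $C_\beta\subseteq\beta$ of order type $\omega$.

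Let $\mathbb P$ consist of the finite sequences $\langle(k_j,a_j,b_j)\mid 1\le j\le l\rangle$, ordered by extension, such that for each $j$:
\begin{itemize}
\item $k_{j-1}<k_j$ and $a_j<b_j<m_{k_j}$;
\item for $E\in\F_{k_j}$, the ordinals $\alpha=E(a_j)$ and $\beta=E(b_j)$ lie in $S$, and $(\cl_{k_{j-1}}(\alpha),x_\alpha)$ and $(\cl_{k_{j-1}}(\beta),x_\beta)$ are $t$-twins.
\end{itemize}
By homogeneity, the second requirement holds for all $E$ if it holds for one. Given a condition of length $l$, Lemma \ref{twins} provides $t$-twins $(\cl_{k_l}(\alpha),x_\alpha)$ and $(\cl_{k_l}(\beta),x_\beta)$. For any such twins and all sufficiently large $k$, we may append $(k,\hgt_k(\alpha),\hgt_k(\beta))$. So every condition has exactly $\aleph_0$ immediate extensions, and $\mathbb P$ is isomorphic to Cohen forcing ${}^{<\omega}\omega$.

Let $\langle(k_j,a_j,b_j)\mid 1\le j<\omega\rangle$ be the generic sequence, and put
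\[
O_j=\{\{E(a_j),E(b_j)\}\mid E\in\F_{k_j}\}.
\]
Define $G$ by joining $\alpha<\beta$ if $\beta$ is a limit ordinal and, for some $j$, we have $\{\alpha,\beta\}\in O_j$ and $\alpha>C_\beta(j)$. Each $\beta$ is the maximum of at most one member of $O_j$. Hence $\beta$ has finitely many neighbors below any smaller ordinal.

For $E\in\F_{k_j}$, let $P_j(E)$ be the diagram with points $E$, vertices $S\cap E$, the sets $x_\beta$ above, and edges $(O_1\cup\dots\cup O_j)\cap[E]^2$. By homogeneity, $\hgt_{k_j}$ maps it isomorphically onto a diagram $P_j$ on $m_{k_j}$ that does not depend on $E$.

\begin{claim}
Every $P_j$ is a $t$-diagram.
\end{claim}

\begin{proof}
The diagram $P_0$ has one vertex, so it is an unfolding of the basic diagram. Let $j\ge1$, $k=k_{j-1}$, and $E\in\F_{k_j}$. The only member of $O_j$ contained in $E$ is $\{\alpha,\beta\}$, where $\alpha=E(a_j)$ and $\beta=E(b_j)$. Without this edge, $P_j(E)$ is an unfolding of $P_{j-1}$, as witnessed by $\prec_k$ and $\hgt_k$.

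Let $P^*=\phi_0[P_{j-1}]\cup\phi_1[P_{j-1}]$ be the $t$-doubling at $\hgt_k(\alpha)=\hgt_k(\beta)$. Define $\pi:E\to P^*$ by
\[
\pi(\gamma)=\begin{cases}
\phi_1(\hgt_k(\gamma))&\text{if }x_\beta(0)\in\cl_k(\gamma),\\
\phi_0(\hgt_k(\gamma))&\text{otherwise.}
\end{cases}
\]
Since $\phi_0$ and $\phi_1$ agree below $\hgt_k(x_\beta(0))$, on each set $\cl_k(\gamma)$ the map $\pi$ agrees with $\phi_0\circ\hgt_k$ or with $\phi_1\circ\hgt_k$. It agrees with the former on $\cl_k(\alpha)$ and with the latter on $\cl_k(\beta)$. These two sets form $t$-twins, so $\pi$ is strictly increasing on their union $B$.

Define a forest order $\prec$ on $E$ by specifying immediate predecessors. For $\gamma\in B$, take the preceding element of $B$. For $\gamma\notin B$, take the immediate $\prec_k$-predecessor of $\gamma$. If the specified point does not exist, $\gamma$ is minimal. Then $\prec$ extends $\prec_k$, we have $\alpha\prec\beta$, and $\pi$ is strictly increasing along $\prec$. The edge $\{\alpha,\beta\}$ is mapped to the new edge of $P^*$, while every other edge and every $x_\gamma$ lies in a single set $\cl_k(\gamma)$. Thus $P_j(E)$ is an unfolding of $P^*$.
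\end{proof}

Apart from isolated vertices, every finite subgraph of $G$ is a subgraph of some $P_j(E)$. It therefore belongs to $\K_t$.

To see that $G$ is uncountably chromatic, return to the ground model. Let $p\in\mathbb P$, and let $\dot c$ name a function from $\omega_1$ to $\omega$. For each limit ordinal $\beta\in S$, choose an extension of $p$ deciding $\dot c(\beta)$. As $\mathbb P$ is countable, there are $q\le p$, $i<\omega$, and a stationary $Y\subseteq X$ such that, for all $x\in Y$, the ordinal $\max x$ is a limit and $q\Vdash\dot c(\max x)=i$. Let $l$ be the length of $q$. Apply Lemma \ref{twins} to $Y$, with $A_{x_\beta}=\cl_{k_l}(\beta)$ and $\eta_{x_\beta}=C_\beta(l+1)$, to obtain $x_\alpha,x_\beta\in Y$. For large $k$, the sequence $q^\frown\langle(k,\hgt_k(\alpha),\hgt_k(\beta))\rangle$ is a condition. It forces that $\alpha$ and $\beta$ are adjacent and have the same color.
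\end{proof}

\section{The unavoidable ordered subgraphs}\label{ordered}

\begin{definition}\label{layered}
A finite ordered graph is \emph{layered} if there is an integer-valued function $h$ on its vertices such that, for every edge $u<v$,
\begin{enumerate}
\item $h(v)=h(u)+1$;
\item if $u<w<v$ and there is a path from $w$ to $v$ whose least vertex is $w$, then $h(w)<h(v)$.
\end{enumerate}
\end{definition}

\begin{example}
Layered graphs are bipartite, and a complete bipartite graph with one side below the other is layered. The path on $0<1<2<3$ with edges $02$, $23$, $13$ is not layered, since (1) gives $h(1)=h(2)$, contrary to (2). For the same reason, a cycle whose two least vertices are adjacent is never layered. This covers all special cycles and many other even cycles.
\end{example}

\begin{theorem}\label{unavoidable}
Every HM graph contains every layered graph.
\end{theorem}

\begin{proof}
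Let $G$ be an HM graph, and let $F$ be a layered graph with $N$ vertices, witnessed by $h$. We may assume $0\le h<H$ for some $H<\omega$. We regard ordered graphs as $1$-diagrams in which every point is a vertex.

Let $T_i$ be the tree of sequences from $N$ of length at most $i$, with each sequence joined to its immediate extensions. Put $\sigma<\tau$ if $\sigma$ properly extends $\tau$, or if $\sigma$ is smaller at the first coordinate where they differ. By Lemma \ref{abundant}, it suffices to show that $T_H$ is abundant in $(G,[\omega_1]^1)$ and that $F$ is an unfolding of $T_H$.

Given a club $C$, let $X_0=C\setminus\{0\}$, and let $X_{i+1}$ consist of the members of $X_i$ with infinitely many smaller neighbors in $X_i$. The graph $G$ is countably chromatic on each $X_i\setminus X_{i+1}$, so every $X_i$ is nonempty. We claim that, for $\beta\in X_i$ and $\eta<\beta$, there is an embedding of $T_i$ into $C\cap(\eta,\beta]$ sending the empty sequence to $\beta$. This is clear for $i=0$. If $\beta\in X_{i+1}$, choose neighbors $\eta<\alpha_0<\dots<\alpha_{N-1}<\beta$ of $\beta$ in $X_i$, and use embeddings of $T_i$ into $(\eta,\alpha_0],(\alpha_0,\alpha_1],\dots$. Thus $T_H$ is abundant.

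For distinct vertices $w,v$ of $F$, put $w\prec v$ if there is a path from $w$ to $v$ with least vertex $w$. Concatenating paths shows that $\prec$ is a forest order, and every edge is a chain. Set
\[
e_j(v)=|\{w\prec v\mid h(w)\ge j\}|,\qquad
\pi(v)=\langle e_{H-1}(v),e_{H-2}(v),\dots,e_{h(v)}(v)\rangle\in T_H.
\]
Suppose $u\prec v$. Then $e_j(u)\le e_j(v)$ for all $j$, with strict inequality for $j=h(u)$. So either $\pi(u)$ is smaller at the first difference, or it properly extends $\pi(v)$. In both cases $\pi(u)<\pi(v)$. If $u\prec v$ is an edge, then Definition \ref{layered} gives $h(w)<h(v)$ whenever $u\preceq w\prec v$. Hence $e_j(u)=e_j(v)$ for all $j\ge h(v)$, and $\pi(u)$ is an immediate extension of $\pi(v)$. Thus $F$ is an unfolding of $T_H$.
\end{proof}

For the converse we use a generalized Specker type of Erd\H{o}s and Hajnal (see \cite[Section 2]{lhu}), with one more coordinate placed on top in the opposite direction.

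\begin{lemma}\label{local}
Let $s\ge1$, $n=2s^2+2$, and $t=1^s(01)^{n-s-1}0^{s+1}1$. Every member of $\K_t$ with at most $s$ vertices is layered.
\end{lemma}

\begin{proof}
By Lemma \ref{special}, for every edge $u<v$ of a $t$-diagram we have
\[
v^0>u^0>u^1>\dots>u^s>v^1>u^{s+1}>v^2>\dots>u^{n-1}>v^{n-s}>\dots>v^{n-1}.
\]
In particular, $v^i<u^i$ for $i\ge1$, and
\begin{equation}\label{shift}
u^{i+s}<v^i\quad(0\le i<n-s),\qquad v^i<u^{i+s-1}\quad(1\le i\le n-s).
\end{equation}
The \emph{rise} of a walk is its number of upward steps minus its number of downward steps.

\begin{claim}\label{short}
In a $t$-diagram, every closed walk of length at most $s$ has rise $0$. Moreover, every vertex within distance $s$ of a vertex $a$ is at least $\min x_a$.
\end{claim}

\begin{proof}
Consider a nontrivial closed walk from $a$, with $p$ upward and $q$ downward steps, where $p+q\le s$. Start at the point $a^{s^2+1}$ and follow the walk, subtracting $s$ from the index at upward steps and adding $s-1$ at downward steps. The index stays in $[1,n-1]$, and by \eqref{shift} the points increase. We end in $x_a$, so the final index is smaller than the initial one. Thus $q(s-1)<ps$, whence $(q-p)s<q\le s$ and $q\le p$. Reversing the walk gives $p=q$.

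For adjacent $b,c$, in either order, we have $b^{i+s}<c^i$ for $i<n-s$. So a vertex at distance $\ell\le s$ from $a$ is at least $a^{\ell s}$.
\end{proof}

It follows that a walk of length at most $s$ contains a path with the same ends and the same rise. For a point $p$ and a vertex $a$, let
\[
\iota(p,a)=|\{c\in x_a\mid c\ge p\}|.
\]
The next claim is the heart of the proof. It uses the way $t$-diagrams are built, and not merely the type of their edges.

\begin{claim}\label{index}
Let $a_0,\dots,a_\ell$ be a path of rise $g$ in a $t$-diagram, with $\ell\le s$. Let $p\in x_{a_0}$ satisfy $p\le a_j$ for all $j\le\ell$. Let $i$ be an integer such that $i+\ell s\le n$ and either
\begin{enumerate}
\item[(a)] $i\le\iota(p,a_0)$, or
\item[(b)] $p=a_0$, $\ell\ge1$, and $i=s+1$.
\end{enumerate}
Then $\iota(p,a_\ell)\ge i-gs-\ell$.
\end{claim}

\begin{proof}
We use induction on the construction of the diagram. The case $\ell=0$ is trivial, and this covers the basic diagram. Assume the claim for $P$.

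Suppose first that the path lies in an unfolding of $P$. Adjacent vertices are $\prec$-comparable and $p\le a_j$, so induction on $j$ gives $p\preceq a_j$ for all $j$. Hence $\pi(p)\le\pi(a_j)$ and $\iota(\pi(p),\pi(a_j))=\iota(p,a_j)$. The image of the path is a walk of rise $g$, which contains a path with the same ends and rise. In case (b) these ends are distinct, since $a_0\prec a_\ell$. Apply the claim for $P$ to this path.

Now suppose that the path lies in a doubling of $P$. By the previous case, we may assume that it uses the new edge, say in the step from $a=a_k$ to $b=a_{k+1}$. By Claim \ref{short}, the path avoids the root. Thus $a_0,\dots,a_k$ and $p$ lie in the copy of $P$ containing $a$, and $a_{k+1},\dots,a_\ell$ lie in the copy containing $b$. Let $g'$ be the rise of $a_0,\dots,a_{k+1}$, and let $i'=i-g's-(k+1)$. Then $i'+(\ell-k-1)s\le n$. We first show that
\begin{equation}\label{cross}
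\iota(p,b)\ge i'.
\end{equation}
If $k=0$ and (b) holds, then $g'=1$ and $i'=0$, so this is trivial. Otherwise the claim for $P$ applies to $a_0,\dots,a_k$. It bounds $m=\iota(p,a)\ge1$ from below, and we distinguish two cases.
\begin{itemize}
\item If $a<b$, the bound is $m\ge i'+s+1$. By \eqref{shift}, $\iota(p,b)\ge m-s$.
\item If $b<a$, the bound is $m\ge i'-s+1$. Here $\iota(p,b)\ge\min\{n,m+s-1\}$. For $m\ge2$, this follows from $p\le a^{m-1}$ and \eqref{shift}. For $m=1$, note that $p\le b<a$ and that the copy containing $a$ misses $[b^s,a)$, so $p<b^s$.
\end{itemize}
In both cases \eqref{cross} follows.

Let $p'$ be the least element of $x_b$ with $p'\ge p$, so that $\iota(p',b)=\iota(p,b)\ge i'$. We check that $p'\le a_j$ for all $j>k$. Let $c$ be the largest element of $x_a\cup x_b$ with $c\le a_j$. By the definition of twins, $c\in x_b$. If $c<p$, then $p$ is outside the root and $c$ is also the largest element of $x_a\cup x_b$ that is $\le p$. This would give $c\in x_a$, which is impossible. So $p\le c$, and hence $p'\le c\le a_j$.

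We can now apply case (a) of the claim for $P$ to $a_{k+1},\dots,a_\ell$, with $p'$ and $i'$. This gives
\[
\iota(p,a_\ell)\ge\iota(p',a_\ell)\ge i'-(g-g')s-(\ell-k-1)=i-gs-\ell.\qedhere
\]
\end{proof}

Let $F\in\K_t$ have at most $s$ vertices. All its cycles have rise $0$, so there is a function $h$ satisfying Definition \ref{layered}(1). Suppose that $u<w<v$ violate (2). The given path from $w$ to $v$ has length $1\le\ell\le s-1$ and rise $h(v)-h(w)\le0$. By case (b) of Claim \ref{index}, $\iota(w,v)\ge s+1-\ell\ge2$. But then $w\le v^1<u$, a contradiction.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Adding a Cohen real forces that, for every $s<\omega$, there is a special cycle--free HM graph $G$ such that an ordered graph with at most $s$ vertices is contained in $G$ if and only if it is layered.
\end{theorem}

\begin{proof}
We may assume $s\ge1$. Apply Theorem \ref{construction} to the type $t$ of Lemma \ref{local}. This type ends in $001$, so the resulting graph has no special cycles, of any length, by Lemma \ref{special}. The equivalence follows from Lemma \ref{local} and Theorem \ref{unavoidable}.
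\end{proof}

\begin{remark}
Let $\mathcal H$ be a finite set of finite ordered graphs. If a member of $\mathcal H$ is layered, then no HM graph in any model omits all of $\mathcal H$. Otherwise, a single Cohen real adds one that does. Taking $\mathcal H$ to be the ordered odd cycles up to a given length recovers \cite[Theorem 3.5]{lhu}.
\end{remark}

\section{Infinite families and the Proper Forcing Axiom}\label{pfa}

We now show that Theorem \ref{construction} is optimal as well.

\begin{definition}
\emph{Club avoidance}, $\ca$, is the following statement. Suppose that $U_{\nu,j}$, for $\nu<\omega_1$ and $j<\omega$, are closed bounded subsets of $\omega_1$, and that, for each $\nu$, no ordinal lies in $U_{\nu,j}$ for infinitely many $j$. Then there is a club $D$ such that, for every $\nu$, there is $j$ with $D\cap U_{\nu,j}=\emptyset$.
\end{definition}

Let $\pfa(\omega_1)$ be the forcing axiom for $\aleph_1$ dense sets in proper posets of size $\aleph_1$. It can be forced over any model of $\zfc$; see \cite[Chapter VIII]{sh} and \cite[Section 5]{lhu}.

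\begin{lemma}\label{ca}
$\pfa(\omega_1)$ implies $\ca$.
\end{lemma}

\begin{proof}
We use a version of Baumgartner's poset for adding a club \cite{b}. Conditions are pairs $(d,J)$, where $d\in[\omega_1]^{<\omega}$, the set $J$ is a finite union of intervals $(\zeta,\xi]\subseteq\omega_1$, and $d\cap J=\emptyset$. Extensions enlarge both coordinates.

Let $M$ be a countable elementary submodel of a large $H(\theta)$, let $\delta=M\cap\omega_1$, and let $(d,J)\in M$. If $(d',J')$ extends $(d\cup\{\delta\},J)$, then $\delta\notin J'$, so $(d'\cap\delta,J'\cap\delta)\in M$. Every extension of this condition in $M$ is compatible with $(d',J')$. Hence the poset is proper.

Given $(d,J)$ and $\nu$, some $U_{\nu,j}$ misses $d\cup\{0\}$. Being compact, it is covered by finitely many intervals $(\zeta,\xi]$ that miss $d$. So the conditions with $U_{\nu,j}\subseteq J$ for some $j$ are dense. For each $\eta<\omega_1$, so are the conditions with $d\not\subseteq\eta$. Take a filter meeting these sets, and let $D$ be the closure of the union of its first coordinates. The second coordinates are open, so they miss $D$.
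\end{proof}

The next proof follows the plan of \cite[Theorem 1]{ks96}. There, countable sets of witnesses are handled using $\lambda^{\aleph_0}=\lambda$. Here, $\ca$ lets us work with finite sets.

\begin{theorem}\label{basis}
Assume $\ca$. Then adding a Cohen real forces that, for every HM graph $G$, there is an admissible type $t$ such that $G$ contains every member of $\K_t$.
\end{theorem}

\begin{proof}
Work in the extension, and fix $G$. For an admissible $t$ of width $n$, call $X\subseteq[\omega_1]^n$ \emph{$t$-small} if there are a club $C$, a function $c:X\to\omega$, and finite sets $x\subseteq A_x\subseteq\omega_1$ for $x\in X$, such that no $x,y\in X\cap[C]^n$ satisfy all of the following:
\begin{itemize}
\item $c(x)=c(y)$;
\item $(A_x,x)$ and $(A_y,y)$ are $t$-twins;
\item $\max x$ and $\max y$ are adjacent in $G$.
\end{itemize}
The $t$-small sets form an ideal containing the nonstationary sets.

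\begin{claim}
Every $t$-diagram is abundant in $(G,X)$ whenever $X$ is not $t$-small.
\end{claim}

\begin{proof}
We use induction on the diagram, for all $X$ at once. The basic diagram is abundant because $X$ is stationary, and Lemma \ref{abundant} handles unfoldings. Consider the doubling of $P$ at $v$, and fix a club $C$. Let $Y$ be the set of all $\phi[x_v]$, where $\phi$ embeds $P$ in $(G,X)$ with range in $C$. Then $P$ is not abundant in $(G,X\setminus Y)$. So $X\setminus Y$ is $t$-small, and $Y$ is not.

For $x\in Y$, let $A_x$ be the range of an embedding witnessing $x\in Y$. There are $x,y\in Y$ with adjacent maxima such that $(A_x,x)$ and $(A_y,y)$ are $t$-twins. The two embeddings combine to an embedding of the doubling with range in $C$.
\end{proof}

It therefore suffices to refute the assumption that, for every admissible $t$, the whole set $[\omega_1]^n$ is $t$-small, where $n$ is the width of $t$. Let $C^t$, $c^t$, and $A^t_x$ be witnesses. For a finite $d\subseteq\omega_1$, let $A(d)$ be the union of $d$ and all sets $A^t_x$ for which $x$ is a nonempty final segment of $d$ and $t$ is admissible of width $|x|$. This is a finite set. Since Cohen forcing is ccc, there is a ground model club $C\ni0$ such that every nonzero $\delta\in C$ lies in all $C^t$ and satisfies $A(d)\subseteq\delta$ for all finite $d\subseteq\delta$.

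\begin{claim}\label{floors}
There are a club $D\subseteq C$ containing $0$ and, for each $\beta\in D$, a finite set $d_\beta\subseteq C$ with minimum $0$ and maximum $\beta$, such that, writing $\fl{\xi}=\max(D\cap(\xi+1))$, we have
\[
\fl{\xi}=\fl{\max(d_\beta\cap(\xi+1))}\qquad\text{for all }\xi\in A(d_\beta).
\]
\end{claim}

\begin{proof}
In the ground model, for each $\beta\in C$, write $C\cap(\beta+1)$ as an increasing union of finite sets $d_{\beta,j}$ containing $0$ and $\beta$. For each Cohen condition $p$, choose $q_{p,\beta,j}\le p$ deciding $A(d_{\beta,j})$, say as $B$, and put
\[
U_{p,\beta,j}=C\cap\bigcup_{\xi\in B\cap\beta}\bigl(\max(d_{\beta,j}\cap(\xi+1)),\xi\bigr].
\]
This is a closed subset of $\omega_1$ contained in $(C\cap\beta)\setminus d_{\beta,j}$. So $\ca$ applies, with the pairs $(p,\beta)$ as indices, and yields a club $D$. We may assume $0\in D\subseteq C$.

For each $\beta$, the conditions $q_{p,\beta,j}$ with $D\cap U_{p,\beta,j}=\emptyset$ form a dense set. Take one in the generic filter, and let $d_\beta=d_{\beta,j}$. This gives the required equality for $\xi<\beta$. For $\xi\ge\beta$ it holds because $C\cap(\beta,\xi]=\emptyset$, by the choice of $C$.
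\end{proof}

Fix $e:\omega_1\to\omega$ that is injective on each of the countable sets $\{\xi\mid\fl{\xi}=\delta\}$. We use the morass of Fact \ref{morass} once more. For $\beta\in D$, choose $k$ such that $\fl{\xi}\in\cl_k(\beta)$ for all $\xi\in A(d_\beta)$. Color $\beta$ by the following finite data:
\begin{itemize}
\item the number $k$;
\item the pairs $(\hgt_k(\fl{\xi}),e(\xi))$ for $\xi\in A(d_\beta)$, listed in increasing order of $\xi$;
\item the positions of the elements of $d_\beta$ in $A(d_\beta)$;
\item for each admissible $t$ of width at most $|d_\beta|$, the number $c^t(x)$ and the positions of the elements of $A^t_x$ in $A(d_\beta)$, where $x$ is the final segment of $d_\beta$ whose size is the width of $t$.
\end{itemize}
There are countably many colors. Each nonzero $\beta\in D$ has only finitely many neighbors $\alpha\le\max(d_\beta\cap\beta)$, so $G$ remains uncountably chromatic on $D\setminus\{0\}$ after these edges are removed. Hence there are adjacent $\alpha<\beta$ in $D\setminus\{0\}$ of the same color with $\alpha>\max(d_\beta\cap\beta)$.

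Let $\psi:A(d_\alpha)\to A(d_\beta)$ be the order isomorphism. Let $R=\cl_k(\alpha)\cap\cl_k(\beta)$, which is an initial segment of both sets and contains $0$. Since the colors agree, each $\xi\in A(d_\alpha)$ satisfies one of the following:
\begin{enumerate}
\item[(i)] $\fl{\xi}\in R$ and $\psi(\xi)=\xi$;
\item[(ii)] $\fl{\xi}\in\cl_k(\alpha)\setminus\cl_k(\beta)$ and $\fl{\psi(\xi)}\in\cl_k(\beta)\setminus\cl_k(\alpha)$.
\end{enumerate}
Let $x$ be the set of elements of $d_\alpha$ satisfying (ii), and let $y=\psi[x]$. These are disjoint final segments of $d_\alpha$ and $d_\beta$. They omit $0$ and have maxima $\alpha$ and $\beta$. As $\max(d_\beta\cap\beta)<\alpha<\beta$, the type $t=\type(x,y)$ is admissible. Also $c^t(x)=c^t(y)$ and $\psi[A^t_x]=A^t_y$.

We check that $(A^t_x,x)$ and $(A^t_y,y)$ are $t$-twins. If $\xi\in A^t_x$ is below $x(0)$, then Claim \ref{floors} gives $\fl{\xi}=\fl{\zeta}$ for some $\zeta\in d_\alpha\setminus x$. So $\xi$ satisfies (i), and the two roots are equal. If $\xi\in A^t_x$ is at least $x(0)$, then $\fl{\xi}=\fl{\zeta}$ for $\zeta=\max(x\cap(\xi+1))$. By (ii), no $\gamma\in y$ has $\fl{\gamma}=\fl{\zeta}$, so $y$ misses $[\zeta,\xi]$. The same argument applies to $A^t_y$.

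Since $x,y\subseteq C^t$ and their maxima are adjacent, this contradicts the choice of the witnesses.
\end{proof}

\begin{corollary}\label{families}
For every set $\mathcal H$ of finite ordered graphs, the following are equivalent.
\begin{enumerate}
\item $\mathcal H\cap\K_t=\emptyset$ for some admissible $t$.
\item Over every forcing extension of $V$, adding a Cohen real forces that there is an HM graph omitting all members of $\mathcal H$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem \ref{construction} shows that (1) implies (2). For the converse, force $\pfa(\omega_1)$ and apply Lemma \ref{ca} and Theorem \ref{basis}. In both directions we use the absoluteness of $\K_t$.
\end{proof}

For a graph $G$ of infinite chromatic number, let $f_G(k)$ be the least number of vertices of a $k$-chromatic subgraph; it is finite by the de Bruijn--Erd\H{o}s theorem. Let $f_t(k)$ be the least number of vertices of a $k$-chromatic member of $\K_t$. Such a member exists, by Theorem \ref{construction} and absoluteness.

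\begin{corollary}\label{growth}
Adding a Cohen real forces that, for each admissible $t$, there is an HM graph $G$ with $f_G\ge f_t$. If $\ca$ holds in the ground model, then every HM graph $G$ in the extension satisfies $f_G\le f_t$ for some $t$, and a single computable function eventually dominates all these $f_G$.
\end{corollary}

\begin{proof}
The two inequalities follow from Theorems \ref{construction} and \ref{basis}. Given $k$, search for a $k$-chromatic member of $\K_t$ for each admissible $t$ of width at most $k+1$, and let $f(k)$ be the largest of their sizes. Then $f$ is computable and eventually dominates every $f_t$.
\end{proof}

Thus Question 6.2 of \cite{lhu} has a negative answer.

\section{Open questions}\label{questions}

Corollary \ref{growth} identifies the functions $f_t$ as the best growth rates that a Cohen real can guarantee, but we have not determined their order of magnitude. This is a problem in finite combinatorics.

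\begin{question}
Is every $f_t$ bounded by a tower of exponentials of fixed height? Is every $f_t$ bounded by a primitive recursive function?
\end{question}

For arbitrarily slow growth of chromatic numbers in the Cohen extension, disjoint type guessing in the ground model is sufficient by \cite{lhu}, and the failure of $\ca$ is necessary by Corollary \ref{growth}.

\begin{question}
Is there a natural guessing principle that holds exactly when a Cohen real forces that, for every $f:\omega\to\omega$, some HM graph $G$ satisfies $f_G(k)>f(k)$ for all $k\ge3$?
\end{question}

\end{document}
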